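\documentclass[leqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[bookmarks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sm}{\setminus}
\newcommand{\vep}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Nonrationally convex unions and curves]
{Nonrationally convex unions and curves\\ by elementary means}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Short proofs are given of Izzo's theorems on pairs of polynomially convex
sets with nonrationally convex union, and of his theorem that the locally
polynomially convex, nonrationally convex simple closed curves are uniformly
dense among all simple closed curves in $\C^N$, $N\geq 3$. The main
observation is that Wermer's arc lies on a quadric. Because of this, the
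theory of hulls of rectifiable sets can be replaced by Lavrentiev's theorem
in one variable and a brief argument with annihilating measures.
\end{abstract}

\maketitle

\section{Introduction}

This note is prompted by a theorem of Alexander Izzo
\cite[Theorem~4.1]{Izzo}: arbitrarily near any simple closed curve in $\C^N$,
$N\geq3$, there is a simple closed curve that fails to be rationally convex,
although the interiors of two polynomially convex subarcs cover it. By
contrast, Izzo and Lee Stout \cite[Theorem~3.1]{IS1} had shown that polynomial
convexity of a simple closed curve is inherited by all nearby
\emph{rectifiable} ones. Izzo derives his theorem from a general result
\cite[Theorem~3.3]{Izzo} that embeds a planar set $K_1\cup K_2$ in $\C^3$ so
that each piece becomes polynomially convex while the union acquires a
rational hull. Our purpose is to give simpler proofs of both theorems, at full
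strength (Theorems~\ref{unions} and~\ref{curves}).

The proof in \cite{Izzo} of the theorem on curves closes up a small
nonrationally convex arc $\tau$ by means of a long rectifiable arc. Three
substantial tools control the result. Dimension theory keeps the new arc away
from $\tau$. Rossi's local maximum principle shows that the closed curve is
still not rationally convex. Polynomial approximation on the two subarcs comes
from \cite[Theorem~1.6]{IS2}, which rests on the work of Gabriel Stolzenberg
\cite{Stolzenberg} and Herbert Alexander \cite{Alexander} on analytic
structure in hulls of curves.

We will see that one polynomial identity does all three jobs. The arc $\tau$,
together with a sphere contained in its rational hull, lies on a quadric
$\{q=0\}$. We close up $\tau$ by an arc that meets the quadric only at its end
points. The resulting curve is automatically simple, and it contains no
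further point of the sphere. Multiplying an annihilating measure by $q$
separates the approximation problem on the new arc from that on $\tau$.
Finally, the new arc can be assembled from arcs in complex lines, and these
are separated from one another in the same way.

The proof in \cite{Izzo} of the theorem on unions uses the density of peak
points in the Shilov boundary, and then a localization theorem
\cite[Theorem~II.1.8]{Gamelin} to make a function holomorphic near two such
points. Neither is needed. We write down a suitable function directly from the
definition of the Shilov boundary, and we work at points where it is already
holomorphic. Thus the only approximation theorem used for
Theorems~\ref{unions} and~\ref{curves} is Lavrentiev's.

The embedding we use is the one introduced by John Wermer \cite{Wermer}, whose
method was carried over to Cantor sets by Walter Rudin \cite{Rudin}. Two
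ideas are taken from \cite{Izzo}: to use a difference of two functions with
positive real part, and to recover $1/(z-a)$ on each piece by division.
Multiplying an annihilating measure by a member of the algebra is a standard
device, and subarcs lying in complex lines appear, in a different role, in
\cite{IS2}. We do not know of an earlier use of the quadric.

Notation and two classical lemmas are collected in Section~\ref{prelim}.
Section~\ref{sec-unions} treats unions, and Section~\ref{sec-curves} treats
curves. Each of these two sections ends with the proof of a supplementary
result from \cite{Izzo}, on arbitrary compact spaces (Theorem~\ref{general})
and on local modification of rectifiable curves (Theorem~\ref{rectifiable}).
The two main proofs do not depend on these supplements. The results of
\cite{Izzo} on minimal sets, on sets in $\C^2$, on arcs attached to a ball,
and on hulls without analytic discs are not considered here.

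\section{Preliminaries}\label{prelim}

Let $X\subset\C^N$ be compact. We write $\|\cdot\|_X$ for the supremum norm on
$X$, and $P(X)$ for the closure of the polynomials in $C(X)$. The
\emph{polynomial hull} $\widehat X$ consists of the points $w$ such that
$|p(w)|\leq\|p\|_X$ for every polynomial $p$, and the \emph{rational hull}
$h_r(X)$ of those such that $p(w)\in p(X)$ for every polynomial $p$. The set
$X$ is \emph{polynomially} or \emph{rationally convex} when it equals the
corresponding hull. If $P(X)=C(X)$, then $X$ is polynomially convex, because
evaluation at a point of $\widehat X$ extends to a character of $C(X)$. This
is how polynomial convexity will always be obtained. The \emph{interior} of an
arc is the arc without its end points.

\emph{Lavrentiev's theorem} \cite[Theorem~II.8.7]{Gamelin} states that
$P(K)=C(K)$ whenever $K\subset\C$ is compact, is nowhere dense, and has
connected complement. Planar Cantor sets and compact subsets of planar arcs
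have these properties. Recall also that there are planar Cantor sets and arcs
of positive area; for arcs see \cite{Osgood}.

For a nonempty compact set $J\subset\C$, let $A_J$ be the algebra of functions
continuous on the Riemann sphere $S^2$ and holomorphic off $J$. The following
two facts about $A_J$ are well known (see \cite{Wermer} and
\cite[pp.~53--54]{Stout}).

\begin{lemma}\label{range}
Every $f\in A_J$ satisfies $f(S^2)=f(J)$.
\end{lemma}

\begin{proof}
It is enough to show that if $f$ has no zero on $J$, then it has none at all.
Such an $f$ cannot vanish identically on a component of $S^2\sm J$, since the
boundary of the component lies in $J$. Its zeros are therefore finite in
number. Their multiplicities add up to the degree of $f$ as a map
$S^2\to S^2$, and this degree is zero because $f$ omits $\infty$.
\end{proof}

The \emph{Shilov boundary} for $A_J$ is the smallest closed set on which every
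member of $A_J$ attains its maximum modulus. Thus a compact set $K\subset J$
fails to contain the Shilov boundary exactly when
\begin{equation}\label{shilov}
\|f\|_K<\|f\|_{S^2}\quad\text{for some } f\in A_J.
\end{equation}

\begin{lemma}\label{area}
If $K\subset J$ is compact and $J\sm K$ has positive area, then
\eqref{shilov} holds with a nonconstant $f$.
\end{lemma}

\begin{proof}
Take a closed disc $D$ disjoint from $K$ such that $E=D\cap J$ has positive
area, and put $f(\zeta)=\iint_E (z-\zeta)^{-1}\,dx\,dy$. This function is
continuous on $S^2$ and holomorphic off $E$. It is nonconstant on $S^2\sm D$,
because $\zeta f(\zeta)\to-\operatorname{area}(E)$ as $\zeta\to\infty$. By the
maximum principle, $|f|<\|f\|_{S^2}$ throughout $S^2\sm D$.
\end{proof}

\section{Unions with nontrivial rational hull}\label{sec-unions}

We begin with \cite[Theorem~3.3]{Izzo}. The last sentence of the statement is
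the addition on which Section~\ref{sec-curves} depends.

\begin{theorem}\label{unions}
Suppose that $J\subset\C$ is compact and nowhere dense, and that $A_J$ has a
nonconstant member. Suppose that $J=K_1\cup K_2$, where each $K_j$ is compact,
has connected complement, and does not contain the Shilov boundary for $A_J$.
Then there is an embedding $\pi:J\to\C^3$ such that $\pi(J)$ is not rationally
convex, while each $\pi(K_j)$ is polynomially convex with
$P(\pi(K_j))=C(\pi(K_j))$. Moreover, some nonzero polynomial $q$ vanishes on
$\pi(J)$ and at a point of $h_r(\pi(J))\sm\pi(J)$.
\end{theorem}

\begin{corollary}\label{cantor}
There are disjoint Cantor sets $X_1,X_2\subset\C^3$ with $P(X_j)=C(X_j)$ such
that $X_1\cup X_2$ is not rationally convex. There are also disjoint arcs with
these properties.
\end{corollary}

\begin{proof}
Let $K_1$ and $K_2$ be disjoint planar Cantor sets, or arcs, of positive area.
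By Lemma~\ref{area}, the theorem applies to $J=K_1\cup K_2$.
\end{proof}

For the proof of the theorem we record the properties of Wermer's map.

\begin{lemma}\label{wermer}
Let $J\subset\C$ be compact, let $g\in A_J$, and let $a_1,a_2\in\C\sm J$ be
points at which the values $c_j=g(a_j)$ are different. Define
$\pi:S^2\to\C^3$ by
\[
\pi(z)=(w_0,w_1,w_2)
=\Bigl(g(z),\ \frac{g(z)-c_1}{z-a_1},\ \frac{g(z)-c_2}{z-a_2}\Bigr).
\]
\begin{enumerate}
\item[(i)] The map $\pi$ is an embedding, and $\pi(S^2)\subset h_r(\pi(J))$.
\item[(ii)] The sphere $\pi(S^2)$ lies in the zero set of
\[
q(w)=(a_2-a_1)w_1w_2+(w_0-c_2)w_1-(w_0-c_1)w_2 .
\]
\item[(iii)] Let $K\subset J$ be compact and nowhere dense, with connected
complement. If $c_1$ or $c_2$ is outside the convex hull of $g(K)$, then
$P(\pi(K))=C(\pi(K))$.
\end{enumerate}
\end{lemma}

\begin{proof}
The singularities at $a_1$ and $a_2$ are removable, so the components of $\pi$
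belong to $A_J$. For $w=\pi(z)$ we have
\begin{equation}\label{recover}
\frac{w_j}{w_0-c_j}=\frac1{z-a_j}\qquad\text{whenever } w_0\neq c_j .
\end{equation}
Since $c_1\neq c_2$, one of these two formulas always recovers $z$ from $w$.
Hence $\pi$ is an embedding. Lemma~\ref{range}, applied to $p\circ\pi$ for
each polynomial $p$, completes the proof of (i).

For (ii), substitute $w_0-c_j=(z-a_j)w_j$ in $q$ when $z\neq\infty$, and note
that $w_1=w_2=0$ when $z=\infty$.

In (iii), the set $g(K)$ lies in a closed disc that omits $c_j$ for some $j$.
A geometric series shows that $1/(w_0-c_j)$ is in $P(\pi(K))$, and hence so is
the function \eqref{recover}. This function maps $\pi(K)$ homeomorphically
onto a M\"obius image of $K$, and Lavrentiev's theorem applies to that image.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{unions}]
By \eqref{shilov} and Lemma~\ref{range}, there are $f_j\in A_J$, points
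$b_j\in J$, and $r<1$ with
\[
f_j(b_j)=\|f_j\|_{S^2}=1,\qquad \|f_j\|_{K_j}\leq r\qquad(j=1,2).
\]
As $b_j\notin K_j$, we have $b_1\in K_2$ and $b_2\in K_1$. Put $M=1/(1-r)$,
fix $t>1$ with $1/(t-1)>2M$, and set
\[
g=\frac1{t-f_1}-\frac1{t-f_2}\in A_J .
\]
The function $1/(t-f_j)$ has positive real part everywhere, has modulus less
than $M$ on $K_j$, and exceeds $2M$ at $b_j$. Therefore
\[
\max_{K_1}\Re g<M<\Re g(b_1),\qquad \Re g(b_2)<-M<\min_{K_2}\Re g .
\]
Because $J$ is nowhere dense, these inequalities persist when $b_1,b_2$ are
replaced by suitable nearby points $a_1,a_2\in\C\sm J$. Then
$g(a_1)\neq g(a_2)$, and $g(a_j)$ is outside the convex hull of $g(K_j)$.
Lemma~\ref{wermer} now gives every assertion, the required point of
$h_r(\pi(J))\sm\pi(J)$ being $\pi(\infty)$.
\end{proof}

We close the section by passing from Cantor sets to arbitrary spaces. This is
\cite[Theorem~3.13 and Corollary~3.14]{Izzo}, and the construction is the one
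given there. For a uniform algebra $A$ on $J$, a compact set $K\subset J$ is
called \emph{$A$-convex} if every character $\phi$ of $A$ with
$|\phi(f)|\leq\|f\|_K$ for all $f\in A$ is evaluation at a point of $K$. It is
\emph{$A$-rationally convex} if the same is true of every character with
$\phi(f)\in f(K)$ for all $f\in A$.

\begin{theorem}\label{general}
Let the compact Hausdorff space $J$ be the union of closed sets $K_1$ and
$K_2$, and suppose that each $J\sm K_j$ contains a Cantor set. Then there is a
uniform algebra $A$ on $J$ such that $J$ is not $A$-rationally convex, while
$A|K_j$ is dense in $C(K_j)$, so that $K_j$ is $A$-convex, for $j=1,2$. If
$J\subset\R^N$, there is an embedding $\pi:J\to\C^{N+4}$ such that $\pi(J)$ is
not rationally convex and $P(\pi(K_j))=C(\pi(K_j))$ for $j=1,2$.
\end{theorem}

When $J\subset\R^N$, the set $J\sm K_j$ is $\sigma$-compact, so it contains a
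Cantor set as soon as it is uncountable.

\begin{proof}
Take Cantor sets $G_j\subset J\sm K_j$ and put $G=G_1\cup G_2$. Then $G_1$ and
$G_2$ are disjoint, $K_1\cap G=G_2$, and $K_2\cap G=G_1$. By Tietze's theorem
there is a continuous $F:J\to\C^3$ that maps each $G_j$ homeomorphically onto
the Cantor set $X_j$ of Corollary~\ref{cantor}. Fix $w\in h_r(F(G))\sm F(G)$.
Let $I$ be the ideal of continuous functions vanishing on $G$, and let $A$ be
the uniform closure of the functions $p\circ F+h$ with $p$ a polynomial and
$h\in I$. Then $A$ is a uniform algebra on $J$.

A regular measure on $K_j$ that annihilates $A$ annihilates $I$, so it is
carried by $K_j\cap G$. There the polynomials in $F$ are dense, so the measure
is zero. Thus $A|K_j$ is dense in $C(K_j)$. Next, the rule
$p\circ F+h\mapsto p(w)$ extends to a character $\phi$ of $A$ with
$\phi(f)\in f(G)$ for all $f\in A$. It is not evaluation at a point $x\in J$,
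for that would force first $x\in G$ and then $F(x)=w$.

If $J\subset\R^N$, put $\rho(x)=\operatorname{dist}(x,G)$ and
$\pi=(F,\rho,\rho x_1,\dots,\rho x_N)$. By the Stone--Weierstrass theorem the
last $N+1$ components generate $I$, so the components of $\pi$ generate $A$.
Hence $\pi$ is an embedding, $P(\pi(K_j))=C(\pi(K_j))$, and $(w,0)$ lies in
$h_r(\pi(J))\sm\pi(J)$.
\end{proof}

\section{Approximation by nonrationally convex curves}\label{sec-curves}

We now prove \cite[Theorem~4.1]{Izzo}. Curves are regarded both as sets and as
maps, and $\|\cdot\|_\infty$ is the supremum norm for maps.

\begin{theorem}\label{curves}
For every simple closed curve $\gamma$ in $\C^N$, $N\geq3$, and every
$\vep>0$, there is a simple closed curve $\sigma$ with
$\|\gamma-\sigma\|_\infty<\vep$ that has the following property:
\begin{enumerate}
\item[$(*)$] $\sigma$ is not rationally convex, but it is covered by the
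interiors of two polynomially convex subarcs $\sigma_1$, $\sigma_2$ with
$P(\sigma_j)=C(\sigma_j)$.
\end{enumerate}
\end{theorem}

For rectifiable curves there is a refinement \cite[Theorem~4.2]{Izzo}, in
which $\gamma$ is altered only near one point. Its proof, and no other, uses
Alexander's theorem that $P(\lambda)=C(\lambda)$ for every rectifiable arc
$\lambda$ in $\C^N$ (\cite{Alexander}; see also \cite[Theorem~3.1.1]{Stout}).

\begin{theorem}\label{rectifiable}
If, in Theorem~\ref{curves}, $\gamma$ is rectifiable and $B$ is an open ball
meeting $\gamma$, then $\sigma$ can be chosen with $\sigma\sm B=\gamma\sm B$.
\end{theorem}

Two lemmas are needed. The first lets us treat the pieces of a curve one at a
time.

\begin{lemma}\label{glue}
Let $Y,Z\subset\C^N$ be compact sets with $P(Y)=C(Y)$ and $P(Z)=C(Z)$. If some
polynomial $q$ vanishes on $Y$ and has no zero in $Z\sm Y$, then
$P(Y\cup Z)=C(Y\cup Z)$.
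\end{lemma}

\begin{proof}
Let $\mu$ be a measure on $Y\cup Z$ that annihilates the polynomials. Then
$q\mu$ is a measure on $Z$ that annihilates the polynomials, so $q\mu=0$.
Hence $\mu$ is carried by $Y$, and so $\mu=0$.
\end{proof}

\begin{lemma}\label{close}
Every nonempty open set $U\subset\C^N$, $N\geq3$, contains an arc $\tau$,
lying in the zero set $V$ of a nonzero polynomial, for which the following
holds. If $\lambda$ is an arc that has the same end points as $\tau$, meets
$V$ nowhere else, and satisfies $P(\lambda)=C(\lambda)$, then
$\sigma=\tau\cup\lambda$ is a simple closed curve with property $(*)$.
\end{lemma}

\begin{proof}
Let $J$ be a planar arc of positive area. Parametrize it by $\beta:[0,3]\to J$
so that $\beta([0,1])$ and $\beta([2,3])$ both have positive area, and put
\[
K_1=\beta([0,2]\cup\{3\}),\qquad K_2=\beta(\{0\}\cup[1,3]).
\]
By Lemma~\ref{area}, Theorem~\ref{unions} applies and provides $\pi$ and $q$.
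Regard $\C^3$ as a coordinate subspace of $\C^N$, and $q$ as a polynomial on
$\C^N$. After a dilation and a translation, $\tau=\pi(J)$ lies in $U$. Set
$V=\{q=0\}$.

Given $\lambda$, the set $\sigma$ is a simple closed curve with
$\sigma\cap V=\tau$. Since $V$ contains a point of $h_r(\tau)\sm\tau$, the
curve $\sigma$ is not rationally convex. Put $\sigma_j=\pi(K_j)\cup\lambda$.
Both end points of $\lambda$ lie in $\pi(K_j)$, so Lemma~\ref{glue} gives
$P(\sigma_j)=C(\sigma_j)$. Finally, $\sigma_1$ and $\sigma_2$ are arcs whose
interiors are the complements in $\sigma$ of the disjoint sets
$\pi(\beta([2,3]))$ and $\pi(\beta([0,1]))$. These interiors therefore cover
$\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{curves}]
View $\gamma$ as a map on $[0,1]$ with $\gamma(0)=\gamma(1)$. Choose
$0=t_0<\dots<t_m=1$, with $m\geq2$, and open balls
$B_k\supset\gamma([t_{k-1},t_k])$ of diameter less than $\vep$. Apply
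Lemma~\ref{close} with $U=B_1\cap B_m$, and call the end points of $\tau$
$p_0$ and $p_m$. For $0<k<m$, successively choose
$p_k\in(B_k\cap B_{k+1})\sm V$ off the complex lines through pairs of points
already chosen. Then no three of $p_0,\dots,p_m$ are on one complex line.

For $1\leq k\leq m$, let $L_k$ be the complex line through $p_{k-1}$ and
$p_k$. Choose a complex affine function $\ell_k$ that vanishes on $L_k$ but at
none of the remaining points $p_i$. Put
\[
q_1=1,\qquad q_k=\ell_1\cdots\ell_{k-1}\quad(2\leq k\leq m).
\]
Then $q_k(p_k)\neq0$, and at least one of $p_{k-1},p_k$ is outside $V$. Hence
$L_k$ meets $V\cup\{q_k=0\}$ in a finite set. Join $p_{k-1}$ to $p_k$ by an
arc $\lambda_k$ in the open disc $L_k\cap B_k$ whose interior avoids this
finite set. Lavrentiev's theorem gives $P(\lambda_k)=C(\lambda_k)$.

The polynomial $q_k$ vanishes on $\lambda_1\cup\dots\cup\lambda_{k-1}$ and has
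no zero on $\lambda_k\sm\{p_{k-1}\}$. By induction and Lemma~\ref{glue},
$\lambda=\lambda_1\cup\dots\cup\lambda_m$ is an arc from $p_0$ to $p_m$ with
$P(\lambda)=C(\lambda)$. It meets $V$ only at its end points, so
$\sigma=\tau\cup\lambda$ has property $(*)$.

Parametrize $\sigma$ so that it traverses $\tau\cup\lambda_1$ on $[t_0,t_1]$,
and $\lambda_k$ on $[t_{k-1},t_k]$ for $k\geq2$. Then $\sigma$ and $\gamma$
both map $[t_{k-1},t_k]$ into $B_k$ for every $k$, whence
$\|\gamma-\sigma\|_\infty<\vep$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rectifiable}]
Shrink $B$ so that its diameter is less than $\vep$. Delete from $\gamma$ an
open subarc whose closure lies in $B$, leaving a rectifiable arc $\alpha$ with
end points $x_0,x_1\in B$. Apply Lemma~\ref{close} with $U=B$, and let
$p_0,p_1$ be the end points of $\tau$.

Call a set \emph{thin} if it is a countable union of Lipschitz images of
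subsets of $\R^{2N-2}$. Rectifiable arcs are thin, and so is $V$. A locally
Lipschitz image of a subset of $\R^{2N-1}$ has measure zero in $\C^N$, and we
use this twice. First, $\{a-v:a\in\alpha,\ v\in V\}$ has measure zero. After a
small translation of $\tau$ and $V$, we may therefore assume that
$V\cap\alpha=\varnothing$. Second, for a point $x$ and a thin set $T$, the set
$\{x+t(y-x):y\in T,\ t\geq1\}$ has measure zero. So for almost every $v$, the
segment from $x$ to $v$ meets $T$ at most in $x$. Consequently any two
distinct points of $B$ can be joined in $B$ by an arc that consists of two
segments and whose interior avoids $T$.

In this way join $p_0$ to $x_0$, taking $T=V\cup\alpha$. Then join $p_1$ to
$x_1$, with the first arc added to $T$. Together with $\alpha$, these two arcs
form a rectifiable arc $\lambda$ from $p_0$ to $p_1$ that meets $V$ nowhere
else. By Alexander's theorem and Lemma~\ref{close}, $\sigma=\tau\cup\lambda$
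has property $(*)$. Both $\sigma\sm\alpha$ and $\gamma\sm\alpha$ lie in $B$.
Thus $\sigma\sm B=\gamma\sm B$, and $\|\gamma-\sigma\|_\infty<\vep$ when
$\sigma$ is parametrized so as to agree with $\gamma$ along $\alpha$.
\end{proof}

\end{document}
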